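\documentclass[a4paper]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{applemma}{Lemma}[section]

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\rd}{\mathrm d}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title[$E_1$-degeneration by confluence]
{$E_1$-degeneration of the irregular Hodge filtration by confluence}
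\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault, Sabbah and Yu proved that the irregular Hodge filtration on the de~Rham complex twisted by a regular function $f$ has a spectral sequence which degenerates at $E_1$. We give a short proof of their theorem, for an arbitrary pole divisor and for all real indices. Its only Hodge-theoretic ingredient is the classical degeneration for the logarithmic de~Rham complex of a cyclic covering. We place $\rd+\rd f$, $\rd f$ and the connections $\rd-s\,\rd f/(f-t)$ in one linear family of differentials, and conclude by semi-continuity and a count of dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $f$ be a regular function on a smooth complex quasi-projective variety $U$, and set $\nabla=\rd+\rd f$. When $U$ is a curve, Deligne \cite{Deligne07} constructed a filtration on the de~Rham complex of $\nabla$ and proved that its spectral sequence degenerates at~$E_1$. Yu \cite{Yu14} defined the filtration in any dimension and conjectured the same property. The conjecture is the main theorem of Esnault, Sabbah and Yu \cite{ESY17}, and is Theorem~\ref{th:main} below.

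We know of three approaches to it. The first one, in \cite[\S\S1--3]{ESY17}, goes through mixed Hodge modules and the Fourier--Laplace transformation of twistor $\mathcal D$-modules. It was extended by Sabbah and Yu \cite{SY15} and recast by Mochizuki \cite{Mochizuki15} in terms of mixed twistor $\mathcal D$-modules. The second one, due to Kontsevich (see \cite[App.\,D]{ESY17} and \cite{KKP17}), adapts the method of Deligne and Illusie and assumes that the pole divisor is reduced. The third one, due to M.\,Saito \cite[App.\,E]{ESY17}, rests on limit mixed Hodge structures. The last two treat the differential $\rd$ on the Kontsevich complex, and need a separate comparison with $\nabla$, such as that of \cite[App.\,C]{ESY17}. The recent extension to Deligne--Mumford stacks \cite{Wang26} takes the theorem as an input.

In this article we deduce the theorem directly from Deligne's degeneration theorem for logarithmic complexes \cite{DeligneHII}, in the form given to it by Esnault and Viehweg for cyclic coverings (Theorem~\ref{th:classical}). Some input of this kind is unavoidable, since Deligne's theorem is the case $f=0$. We use no $\mathcal D$-modules, no limit Hodge structures, no reduction modulo $p$ and no topological description of the twisted cohomology.

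The idea is the following. The sheaves of Yu's complex carry a family of differentials, linear in $(a,b,c)\in\CC^3$, obtained by clearing denominators in
\[
\rd+c\,\frac{\rd f}{a+bf}.
\]
The family contains $\nabla$, the $\cO$-linear differential $\rd f$, and a Zariski dense set of members to which the classical theorem applies. At one of the latter the dimension of the hypercohomology is minimal. On the other hand, the dimension of the $E_1$-term attached to $\ell=a+bf$ exceeds that of the hypercohomology of $\rd f$ by twice the dimension of the kernel of $\ell$ on a graded vector space which does not depend on~$\ell$. Minimality forces this kernel to vanish for some $\ell=f-t$. Since the operators $\ell$ commute, it then vanishes for $\ell=1$, and the theorem follows.

Several ingredients have earlier sources.

$\bullet$ The confluence $(1+\epsilon f)^{1/\epsilon}\to e^f$ is classical. So is the link between Fourier transformation and convolution with Kummer sheaves \cite{Katz96}; the Hodge theory of this convolution is studied in \cite{DS13}.

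$\bullet$ The closest precedent is the observation of Katzarkov, Kontsevich and Pantev \cite[\S2]{KKP17} that, for a reduced pole divisor, the Kontsevich complex with differential $\rd$ is a limit of the logarithmic complexes of the pairs $(U,f^{-1}(t))$.

$\bullet$ The local computations of \S\S\ref{subsec:pencil}--\ref{subsec:family} are those of \cite{Yu14} and \cite[\S1.4]{ESY17} when $\ell=1$, and a variant of \cite[Prop.\,II.3.13]{Deligne70} when $\ell=f-t$. We prove them again.

$\bullet$ Semi-continuity is used in \cite[\S1.5]{ESY17} to derive Kontsevich's conjecture from the theorem. Comparing $\rd+\theta$ with $\theta\wedge$ in a family of rank-one connections is a familiar method in generic vanishing theory \cite{GL87,Arapura97}.

What we believe to be new is the use of the three-parameter family together with the count of \S\ref{subsec:count}. The proof occupies \S\ref{sec:family} and \S\S\ref{subsec:count}--\ref{subsec:proof}, and the appendices supply the details of three standard facts. We do not address the generalization to coefficients in an arbitrary mixed Hodge module which is developed in \cite[\S3]{ESY17}.

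\section{The irregular and the classical degeneration theorems}

\subsection{Setup and notation}\label{subsec:setup}
We fix a connected smooth complex projective variety $X$ of dimension $n$, a reduced normal crossing divisor $D\subset X$, and a morphism $f:X\to\PP^1$ which takes finite values on $U=X\setminus D$. The components of $D$ need not be smooth. We write $P=f^*(\infty)$ for the pole divisor, with its multiplicities, and $H$ for the union of the components of $D$ which do not occur in $P$. Integral parts $[\,\cdot\,]$ of real divisors are taken coefficientwise, and $\NN=\{0,1,2,\dots\}$.

We work in the analytic topology. By GAGA, the hypercohomology spaces below agree with their algebraic counterparts. Each point of $X$ is the origin of coordinates $(x,y,z)$ in which $P_{\mathrm{red}}=\{\prod x_j=0\}$ and $H=\{\prod y_j=0\}$. At a point of $P$ we can moreover arrange that $f=\prod x_j^{-\nu_j}$ with $\nu_j\geq1$. If $B$ is a divisor supported on~$D$, then $\Omega^\bullet_X(\log D)(B)$ is stable under $\rd$.

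For a bounded complex $C$ of coherent sheaves with $\CC$-linear differential, we set
\[
\bH^*(C)=\bigoplus_k\bH^k(X,C),\qquad h(C)=\dim\bH^*(C)<\infty.
\]
If $G^\bullet$ is a finite filtration of $C$ by subcomplexes of the same kind, then
\begin{equation}\label{eq:ineq}
h(C)\leq\sum_ph(\gr^p_GC).
\end{equation}
Equality holds if and only if the spectral sequence degenerates at $E_1$, and this is equivalent to the injectivity of all the maps $\bH^*(G^p)\to\bH^*(C)$ (see \cite[(1.3.2)]{DeligneHII}). The stupid filtration is denoted by $\sigma^\bullet$.

\subsection{The irregular Hodge filtration}
For $\lambda\in\RR$, Yu's subcomplex $F^\lambda(\nabla)$ of $(\Omega_X^\bullet(*D),\nabla)$ is given in degree $i$ by
\[
F^\lambda(\nabla)^i=
\begin{cases}
\Omega^i_X(\log D)([(i-\lambda)P])&\text{if }i\geq\lambda,\\
0&\text{if }i<\lambda.
\end{cases}
\]

\begin{theorem}[Esnault--Sabbah--Yu]\label{th:main}
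For all $\lambda\in\RR$ and $k\in\NN$, the map
\[
\bH^k\big(X,F^\lambda(\nabla)\big)\longrightarrow
\bH^k\big(X,(\Omega_X^\bullet(*D),\nabla)\big)=H^k_\dR(U,\nabla)
\]
is injective. For every $\alpha\in[0,1)$, the hypercohomology spectral sequence of the filtration $(F^{p-\alpha}(\nabla))_{p\in\ZZ}$ degenerates at $E_1$.
\end{theorem}

The proof is completed in \S\ref{subsec:proof}. Every real number is of the form $p-\alpha$, so we fix $\alpha\in[0,1)$ from now on. We set $\cA^i=\Omega^i_X(\log D)([\alpha P])$ and we define, for $p\in\ZZ$, a graded sheaf $C_p$ by
\begin{equation}\label{eq:Cp}
C_p^i=
\begin{cases}
\cA^i((i-p)P)&\text{if }i\geq p,\\
0&\text{if }i<p.
\end{cases}
\end{equation}
Thus $F^{p-\alpha}(\nabla)=(C_p,\nabla)$, and $C_p=0$ for $p>n$.

\subsection{Logarithmic connections with finite monodromy}
The following is the only result from Hodge theory that we use.

\begin{theorem}[{Deligne, Esnault--Viehweg \cite[Th.\,3.2]{EV92}}]\label{th:classical}
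Let $B$ be a reduced normal crossing divisor on $X$, let $g$ be a nonzero rational function whose divisor is supported on $B$, and let $s\in\QQ$. Then the hypercohomology spectral sequence of
\[
\Big(\Omega^\bullet_X(\log B)([s\divi g]),\ \rd+s\,\frac{\rd g}{g}\Big),
\]
filtered by $\sigma^\bullet$, degenerates at $E_1$.
\end{theorem}

This is the logarithmic de~Rham complex of the rank-one connection defined by the algebraic function $g^s$, extended to $X$ with residues in $[0,1)$. Appendix~\ref{app:EV} matches the statement with the notation of \cite{EV92}.

If $f$ is constant, then $P=0$ and $\nabla=\rd$, and Theorem~\ref{th:main} follows from the case $g=1$ and Lemma~\ref{lem:H}. \emph{We therefore assume that $f$ is not constant.}

\section{A family of differentials on Yu's complex}\label{sec:family}

\subsection{Transversal members of the pencil}\label{subsec:pencil}
For $(a,b)\in\CC^2\setminus\{0\}$, we regard $\ell=a+bf$ as a nonzero section of $\cO_X(P)$ and denote its zero divisor by $Z_\ell$. Thus
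\[
Z_1=P,\qquad Z_{f-t}=f^*(t)\quad(t\in\CC).
\]
Likewise, $\rd f$ is a section of the vector bundle $\Omega^1_X(\log D)(P)$. We say that $\ell$ is \emph{transversal} if this section vanishes at no point of $Z_\ell$.

\begin{lemma}\label{lem:transversal}
The section $1$ is transversal. For all $t$ outside a finite set $\Sigma\subset\CC$, the section $f-t$ is transversal and $D+Z_{f-t}$ is a reduced normal crossing divisor.
\end{lemma}

\begin{proof}
Near a point of $P$, the function $f$ generates $\cO_X(P)$ and $\rd f/f=-\sum\nu_j\rd x_j/x_j$ is a nowhere vanishing section of $\Omega^1_X(\log D)$. This is the first assertion.

Stratify $X\setminus P$ by the number of local branches of $D$. The strata are smooth algebraic varieties, so the set $\Sigma$ of critical values of the restrictions of $f$ to the strata is finite. If $t\notin\Sigma$, then at each point of $f^{-1}(t)$ some $\partial f/\partial z_j$ is nonzero, and we can choose the coordinates so that $z_1=f-t$. The second assertion follows.
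\end{proof}

Multiplication by $\ell$ is an injective map $C_{p+1}\to C_p$ which commutes with $\rd f\wedge$. For $\ell=1$ it is the natural inclusion. We set
\[
K^p_\ell=\{\omega\in\cA^p\mid\rd f\wedge\omega\in\ell\cA^{p+1}\},
\qquad e(\ell)=\sum_{p,q}\dim H^q(X,K^p_\ell).
\]
The sheaves $K^p_\ell$ are coherent, and are zero unless $0\leq p\leq n$.

\begin{lemma}\label{lem:koszul}
If $\ell$ is transversal, then for every $p\in\ZZ$ the inclusion
\[
K^p_\ell[-p]\longrightarrow(C_p/\ell C_{p+1},\rd f)
\]
is a quasi-isomorphism. In particular the target is acyclic for $p<0$.
\end{lemma}

\begin{proof}
The target is the complex, starting in degree $p$,
\[
\cA^p\xrightarrow{\ \rd f\ }\cA^{p+1}(P)\otimes\cO_{Z_\ell}
\xrightarrow{\ \rd f\ }\cA^{p+2}(2P)\otimes\cO_{Z_\ell}\longrightarrow\cdots
\]
Its first kernel is $K^p_\ell$ by definition. In degrees $>p$ it has the same cocycles and coboundaries as $\big(\cA^i((i-p)P)\otimes\cO_{Z_\ell},\rd f\big)_{i\in\ZZ}$. Up to a twist by a line bundle, the latter is the Koszul complex of a nowhere vanishing section of a vector bundle on the (possibly non-reduced) divisor $Z_\ell$, hence is exact.
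\end{proof}

\subsection{Definition of the family}\label{subsec:family}
For $(a,b,c)\in\CC^3$ and $\ell=a+bf$, we define $\delta=\delta_{a,b,c}:C^i_p\to C^{i+1}_p$ by
\begin{equation}\label{eq:delta}
\delta\omega=\ell\,\rd\omega+\big(c-(i-p)b\big)\,\rd f\wedge\omega.
\end{equation}
This operator is linear in $(a,b,c)$, and
\[
\delta_{1,0,1}=\nabla,\qquad\delta_{0,0,1}=\rd f.
\]
Assume $\ell\neq0$ and set $\nabla_{\ell,c}=\rd+c\,\rd f/\ell$. Since $\rd\ell=b\,\rd f$, we have
\[
\nabla_{\ell,c}(\ell^{p-i}\omega)=\ell^{p-i-1}\delta\omega\qquad(\omega\in C^i_p).
\]
Hence $\delta^2=0$ (which is obvious if $\ell=0$), and $\omega\mapsto\ell^{p-i}\omega$ identifies $(C_p,\delta)$ with the complex of meromorphic forms
\[
G^p=\big\{\cA^p\xrightarrow{\nabla_{\ell,c}}\cA^{p+1}(Z_\ell)
\xrightarrow{\nabla_{\ell,c}}\cA^{p+2}(2Z_\ell)\longrightarrow\cdots\big\}[-p].
\]
Under these identifications, $\ell:C_{p+1}\to C_p$ becomes the inclusion $G^{p+1}\subset G^p$. For $(a,b,c)=(1,0,1)$ we have $G^p=F^{p-\alpha}(\nabla)$.

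If $c\neq0$, then $K^p_\ell=\{\omega\in\cA^p\mid\nabla_{\ell,c}\,\omega\in\cA^{p+1}\}$, so $K^\bullet_\ell$ is a subcomplex of $G^0$.

\begin{proposition}\label{prop:graded}
Assume that $\ell$ is transversal and that $c\notin\NN b$. Then $\gr^p_G$ is acyclic for $p<0$, and the inclusion
\[
(K^\bullet_\ell,\nabla_{\ell,c},\sigma^\bullet)\longrightarrow\big(G^0,(G^p)_{p\geq0}\big)
\]
is a filtered quasi-isomorphism.
\end{proposition}

\begin{proof}
We have $\gr^p_G=(C_p/\ell C_{p+1},\delta)$. Since $\rd C^i_p\subset C^{i+1}_{p+1}$, the first term of \eqref{eq:delta} vanishes on this quotient. In each degree $i\geq p$ the differential is therefore a nonzero constant times $\rd f$. These constants change neither kernels nor images, so Lemma~\ref{lem:koszul} applies.
\end{proof}

We will study the function
\[
h(a,b,c)=h(C_0,\delta_{a,b,c}).
\]
It is invariant under the scaling action of $\CC^*$, and it is upper semi-continuous for the Zariski topology of $\CC^3$ (Lemma~\ref{lem:semicont}).

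\subsection{Comparison with a logarithmic de~Rham complex}
Let $S$ be the set of rational numbers $s\in(\alpha,1)$ such that $[sP]=[\alpha P]$. It contains all rational numbers $s>\alpha$ close enough to $\alpha$, so it is infinite.

\begin{proposition}\label{prop:kummer}
For $t\in\CC\setminus\Sigma$ and $s\in S$, we have $h(-t,1,-s)=e(f-t)$.
\end{proposition}

\begin{proof}
Set $\ell=f-t$, $Z=Z_\ell$ and $B=D+Z$. We claim that
\begin{equation}\label{eq:Klog}
K^p_\ell=\Omega^p_X(\log B)([\alpha P]-Z).
\end{equation}
Away from $Z$, the section $\ell$ generates $\cO_X(P)$ and both sides equal $\cA^p$. Near a point of $Z$, take $z_1=\ell$ and write a section of $\cA^p=\Omega^p_X(\log D)$ as $\omega=\rd z_1\wedge\eta+\eta'$, where $\eta$ and $\eta'$ do not involve $\rd z_1$. Then $\omega$ belongs to either side if and only if $z_1$ divides~$\eta'$. This proves the claim.

Now set $g=1/\ell$. Then $\divi g=P-Z$, so $[s\divi g]=[\alpha P]-Z$, and $\nabla_{\ell,-s}=\rd+s\,\rd g/g$. By \eqref{eq:Klog}, $(K^\bullet_\ell,\nabla_{\ell,-s})$ is the complex of Theorem~\ref{th:classical}, whence $h(K^\bullet_\ell,\nabla_{\ell,-s})=e(\ell)$. As $-s\notin\NN$, the left-hand side is $h(-t,1,-s)$ by Proposition~\ref{prop:graded}.
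\end{proof}

\section{$E_1$-degeneration}

\subsection{Multiplication by $\ell$ on the hypercohomology of $\rd f$}\label{subsec:count}
Set $M_p=\bH^*(C_p,\rd f)$. Then $M_p=0$ for $p>n$, and $\dim M_0=h(0,0,1)$. Each $\ell$ induces linear maps $\ell:M_{p+1}\to M_p$, and the operators so defined on $\bigoplus_{p\in\ZZ}M_p$ commute with each other. We set
\[
\kappa(\ell)=\sum_{p\geq0}\dim\ker(\ell:M_{p+1}\to M_p).
\]

\begin{lemma}\label{lem:count}
Let $\ell$ and $\ell'$ be transversal.
\begin{enumerate}
\item\label{count1} We have $e(\ell)=h(0,0,1)+2\kappa(\ell)$.
\item\label{count2} If $\kappa(\ell)=0$, then $\kappa(\ell')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:koszul}, we have for each $p\in\ZZ$ a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\bH^k(X,(C_{p+1},\rd f))\xrightarrow{\ \ell\ }\bH^k(X,(C_p,\rd f))
\to H^{k-p}(X,K^p_\ell)\to\cdots
\end{equation}
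Writing $\ker$ and $\coker$ for the kernel and cokernel of $\ell:M_{p+1}\to M_p$, we get
\[
\sum_q\dim H^q(X,K^p_\ell)=\dim\ker+\dim\coker=2\dim\ker+\dim M_p-\dim M_{p+1}.
\]
Summing over $p\geq0$ gives \eqref{count1}.

For \eqref{count2}, note that $\ell':M_0\to M_{-1}$ is bijective, by \eqref{eq:les} for $\ell'$ and $p=-1$. Let $p\geq0$ and let $m\in M_{p+1}$ satisfy $\ell'm=0$. The element $\ell^{p+1}m$ of $M_0$ is also killed by $\ell'$, hence is zero. Since $\kappa(\ell)=0$, the map $\ell^{p+1}:M_{p+1}\to M_0$ is injective, so $m=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:proof}
Let $\mu$ be the minimum of $h$ on $\CC^3$. The set where it is attained is nonempty, Zariski open and stable under scaling. It therefore meets the plane $b=1$ in a nonempty Zariski open subset. A product of two infinite subsets of $\CC$ is Zariski dense in $\CC^2$, so there exist $t\in\CC\setminus\Sigma$ and $s\in S$ with $h(-t,1,-s)=\mu$. Proposition~\ref{prop:kummer} and Lemma~\ref{lem:count}\eqref{count1} give
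\[
\mu=e(f-t)=h(0,0,1)+2\kappa(f-t)\geq\mu+2\kappa(f-t).
\]
Hence $\kappa(f-t)=0$ and $h(0,0,1)=\mu$. By Lemma~\ref{lem:count}\eqref{count2} we have $\kappa(1)=0$, and by Lemma~\ref{lem:count}\eqref{count1} again,
\begin{equation}\label{eq:final}
e(1)=h(0,0,1)=\mu\leq h(1,0,1)=h(C_0,\nabla).
\end{equation}

We now apply Proposition~\ref{prop:graded} with $(a,b,c)=(1,0,1)$. It shows that $e(1)$ is the right-hand side of \eqref{eq:ineq} for the filtration $(C_p,\nabla)_{p\geq0}$ of $(C_0,\nabla)$. By \eqref{eq:final}, that inequality is an equality. The spectral sequence thus degenerates at $E_1$, and $\bH^*(C_p,\nabla)\to\bH^*(C_0,\nabla)$ is injective for $p\geq0$.

By the same proposition, the graded pieces of index $p<0$ are acyclic. They do not contribute to the spectral sequence, and for $p\leq0$ the first of the inclusions
\[
(C_p,\nabla)\subset\bigcup_{p'\in\ZZ}(C_{p'},\nabla)
=(\Omega^\bullet_X(\log D)(*P),\nabla)\subset(\Omega^\bullet_X(*D),\nabla)
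\]
is a quasi-isomorphism. So is the second one, by Lemma~\ref{lem:H}. Therefore the map $\bH^*(C_p,\nabla)\to H^*_\dR(U,\nabla)$ is injective for every $p\in\ZZ$. Since $\alpha\in[0,1)$ was arbitrary, the theorem is proved.\qed

\subsection{The Kontsevich complex}
The sheaf $K^p_1$ is the Kontsevich sheaf $\Omega^p_f(\alpha)$ of \cite[\S1.4]{ESY17}. The graded sheaf $K_1^\bullet$ is stable under $\nabla$ and $\rd f$, hence under $\rd$. We recover the statement conjectured by Kontsevich and proved in \cite{ESY17}.

\begin{corollary}
For all $\alpha\in[0,1)$, $(u,v)\in\CC^2$ and $k\in\NN$, we have
\[
\dim\bH^k\big(X,(\Omega^\bullet_f(\alpha),u\rd+v\rd f)\big)=\dim H^k_\dR(U,\nabla).
\]
\end{corollary}

\begin{proof}
The left-hand side is at most $\sum_{p+q=k}\dim H^q(X,\Omega^p_f(\alpha))$. If $uv\neq0$, equality holds by Theorem~\ref{th:main} and Proposition~\ref{prop:graded} applied to $vf/u$, which has the same Kontsevich sheaves as $f$. By Lemma~\ref{lem:semicont}, equality then holds for all $(u,v)$. The value at $(1,1)$ is $\dim H^k_\dR(U,\nabla)$.
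\end{proof}

The proof of the theorem also expresses the irregular Hodge numbers as Hodge numbers of a connection with finite monodromy.

\begin{corollary}\label{cor:numbers}
For $\alpha\in[0,1)$, $t\in\CC\setminus\Sigma$, $Z=f^*(t)$ and all $p,q$, we have
\[
\dim H^q(X,\Omega^p_f(\alpha))=\dim H^q\big(X,\Omega^p_X(\log(D+Z))([\alpha P]-Z)\big).
\]
\end{corollary}

\begin{proof}
Since $\kappa(1)=0$, Lemma~\ref{lem:count}\eqref{count2} gives $\kappa(\ell)=0$ for every transversal $\ell$. Then \eqref{eq:les} breaks into short exact sequences, so $\dim H^q(X,K^p_\ell)$ is the same for all such~$\ell$. We conclude by \eqref{eq:Klog}.
\end{proof}

For $\alpha=0$, the right-hand side is a Hodge number of the pair $(U,U\cap Z)$. This case also follows from the theorem of Qin and Zhang \cite{QZ26}, who identify the irregular Hodge numbers with the limit Hodge numbers of these pairs by means of mixed Hodge modules.

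\appendix

\section{Semi-continuity}

\begin{applemma}\label{lem:semicont}
Let $C^\bullet$ be a bounded graded coherent sheaf on $X$, and let $\delta_w$ \textup($w\in\CC^r$\textup) be $\CC$-linear endomorphisms of degree one, depending linearly on $w$, with $\delta_w^2=0$. For each $k$, the function $w\mapsto\dim\bH^k(X,(C^\bullet,\delta_w))$ is upper semi-continuous for the Zariski topology.
\end{applemma}

\begin{proof}
Let $R=\CC[w_1,\dots,w_r]$. Take the alternating \v Cech cochains of $C^\bullet$ for a finite Stein covering, tensor them with $R$ over $\CC$, and form the total complex $T$ for the \v Cech differential and $\delta_w$. This is a bounded complex of free $R$-modules, whose fibre at $w$ computes $\bH^*(C^\bullet,\delta_w)$. Its cohomology is finitely generated over $R$, being the abutment of a spectral sequence with $E_1^{i,q}=H^q(X,C^i)\otimes_\CC R$. By \cite[Lem.\,III.12.3]{Hartshorne77}, there is a complex $(L,\partial)$ of free $R$-modules of finite rank and a map $L\to T$ which is a quasi-isomorphism after tensoring with any $R$-module. Our function is thus $\rk L^k-\rk\partial^k(w)-\rk\partial^{k-1}(w)$, and the rank of a polynomial matrix is lower semi-continuous.
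\end{proof}

\section{Poles along the horizontal divisor}
The following fact is contained in \cite{Yu14}; the proof is the usual one for $f=0$.

\begin{applemma}\label{lem:H}
The inclusion $(\Omega^\bullet_X(\log D)(*P),\nabla)\subset(\Omega^\bullet_X(*D),\nabla)$ is a quasi-isomorphism.
\end{applemma}

\begin{proof}
We use the coordinates of \S\ref{subsec:setup}. For a multi-index $\beta\geq0$, consider the subcomplex $T_\beta=y^{-\beta}\Omega^\bullet_X(\log D)(*P)$. These subcomplexes exhaust $\Omega^\bullet_X(*D)$, so it suffices to show that $T_\beta/y_jT_\beta$ is acyclic when $\beta_j\geq1$. The contraction $\iota_\xi$ with $\xi=y_j\partial_{y_j}$ preserves $T_\beta$ and $y_jT_\beta$, and
\[
\nabla\iota_\xi+\iota_\xi\nabla=\mathrm{Lie}_\xi+\xi(f).
\]
Now $\mathrm{Lie}_\xi$ kills the forms $\rd x_i/x_i$, $\rd y_i/y_i$, $\rd z_i$, and $\xi$ sends $\cO_X(*P)$ into $y_j\cO_X(*P)$. The right-hand side therefore acts on $T_\beta/y_jT_\beta$ as the nonzero scalar $-\beta_j$, and the identity of this complex is homotopic to zero.
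\end{proof}

\section{On the statement of Theorem \ref{th:classical}}\label{app:EV}
Assume first that $B$ has smooth components. Let $\cL$ be a line bundle, $N\geq2$ an integer, and consider a nonzero section of $\cL^N$ whose divisor is supported on $B$ and has multiplicities $<N$. The sheaf $\cL^{-1}$ is an eigensheaf for the normalized cyclic covering obtained by taking an $N$th root of this section, and $\rd$ induces on it a logarithmic connection. Parts (b) and (c) of \cite[Th.\,3.2]{EV92}, with $i=1$, state that the spectral sequence of $(\Omega^\bullet_X(\log B)\otimes\cL^{-1},\sigma^\bullet)$ degenerates at $E_1$.

Write $s=r/N$ and take $\cL=\cO_X(-[s\divi g])$ with the section $g^r$ of $\cL^N$, whose divisor is $N(s\divi g-[s\divi g])$. The eigensheaf is $\cO_X([s\divi g])\cdot g^s$ and the connection is $\rd+s\,\rd g/g$. This is Theorem~\ref{th:classical}.

A general normal crossing divisor acquires smooth components after one blows up the strict transforms of the closures of its strata, by increasing dimension. It is thus enough to check that the spectral sequence is unchanged by the blow-up $\pi:X'\to X$ of a smooth connected centre which is locally an intersection of $m\geq2$ branches of $B$. Let $E$ be the exceptional divisor, $B'=(\pi^*B)_{\mathrm{red}}$ and $\Delta=s\divi g$. We have
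\[
\Omega^p_{X'}(\log B')=\pi^*\Omega^p_X(\log B),\qquad[\pi^*\Delta]=\pi^*[\Delta]+jE,
\]
where $j$ is the integral part of a sum of $m$ numbers in $[0,1)$. So $0\leq j\leq m-1$, and hence $\mathbf R\pi_*\cO_{X'}(jE)=\cO_X$. By the projection formula, the pull-back of forms induces an isomorphism of spectral sequences from $E_1$ on.

\end{document}
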